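\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ath}{\operatorname{artanh}}
\newcommand{\bM}{\bar M}
\newcommand{\bN}{\bar N}

\begin{document}

\title{Stability classification of three dimensional ring vortex solitons in weakly interacting Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear stability of ring vortex solitons with $n$ rings and winding number $S$ is determined analytically, for attractive and repulsive condensates and for all three dimensional perturbations. In a nonresonant axisymmetric harmonic trap, every state other than $(n,S)=(1,0)$, $(1,1)$ and $(2,2)$ is unstable at arbitrarily weak interaction. The growth rate is proportional to the interaction strength $g$, and a quadrupole or octupole mode always grows. The two-ring state $(2,2)$ is a true exception: it is spectrally stable at weak interaction in slightly anisotropic traps. For large $S$ we prove that nondegenerate rings buckle at all interaction strengths up to order $\sqrt S$, in any such trap, resonant or not. This includes the states with up to four rings in the isotropic trap. Large vorticity therefore does not stabilize these radially excited states.
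\end{abstract}

\maketitle

\section{Introduction}

A vortex in a trapped Bose-Einstein condensate (BEC) can be excited both azimuthally and radially. The resulting ring vortex solitons are labelled by the number of rings $n\ge1$ and the winding number $S\ge0$. Following Ref.~\cite{Li}, we speak of a single ring vortex soliton (SRVS) when $n=1$ and of a multiple ring vortex soliton (MRVS) when $n\ge2$.

The SRVS is well understood at weak interaction. It is stable for $S\le1$, and for $S\geq2$ it splits through a resonance between modes of positive and negative energy \cite{Pu,Kawaguchi,Mihalache,Kollar}. For the lowest Landau level equation, this instability was proved by reduction to $2\times2$ blocks \cite{GHT,GGT}. We use the same reduction.

For the MRVS the evidence is numerical, and it is contradictory. In two dimensions (2D), Carr and Clark reported a stable range for $(n,S)=(2,1)$ \cite{Carr}. Herring \textit{et al.} found that all the radially excited branches they examined were unstable \cite{Herring}. In three dimensions (3D), Li \textit{et al.} studied $n\le4$ and concluded that a large winding number stabilizes the MRVS below a threshold interaction strength \cite{Li}. Their linearization, Eqs.~(8) and (9) of that paper, retains only axisymmetric perturbations. We know of no analytic result that covers all $(n,S)$.

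In this paper we settle the question at first order in the interaction for all $(n,S)$ in nonresonant traps. Exactly three states escape instability (Theorem 1). The only MRVS among them, $(2,2)$, has to be treated at second order, and it is stable in open sets of traps (Theorem 2). We also prove that giant rings are unstable in a range of $g$ that grows like $\sqrt S$ (Theorem 3). That result applies to the isotropic trap, and its long-wave argument is in the spirit of Mizumachi's for untrapped nodeless vortices \cite{Mizumachi}. No simulation is used.

Section II introduces the model and the stationary states. Theorems 1 and 2 are proved in Sec.~III, and Theorem 3 in Sec.~IV. Section V discusses the results and their limits.

\section{Theoretical model and stationary solutions}

In radial oscillator units the Gross-Pitaevskii equation is
\begin{equation}
i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad H=-\tfrac12\nabla^2+\tfrac12(r^2+\gamma^2z^2),\qquad\|\psi\|_2=1,
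\end{equation}
where $\gamma=\omega_z/\omega_r$. Rotation of the frame only shifts the real parts of the excitation frequencies, so we omit it. Let $H_m$ be the restriction of $H$ to angular momentum $m$. A ring vortex soliton is a solution $\phi(r,z)e^{iS\theta-i\mu t}$ with real $\phi$ and
\begin{equation}
H_S\phi+g\phi^3=\mu\phi .\label{stat}
\end{equation}

Throughout, we put
\[
N=n-1,\qquad M=N+S,\qquad \bN=N+\tfrac12,\qquad \bM=M+\tfrac12 .
\]
Let $\varphi_{M,N}$ be the planar oscillator state with $M$ right and $N$ left circular quanta. Up to sign, its radial part is $\ell_N^S(r^2)/\sqrt\pi$, where
\[
\ell_\nu^m(\rho)=\sqrt{\nu!/(\nu+m)!}\;\rho^{m/2}L_\nu^m(\rho)e^{-\rho/2}.
\]
The normalized Hermite functions are denoted by $h_k$.

We call the trap \emph{nonresonant} for $n$ if
\begin{equation}
k\gamma\notin\{1,2,\dots,2n-2\}\quad\text{for all integers }k\ge1 .\label{nonres}
\end{equation}
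This holds for every $\gamma$ when $n=1$, and for every $n$ when $\gamma$ is irrational. It holds for $n\le10$ in the pancake and cigar traps of Ref.~\cite{Li}, which have $\gamma=20$ and $\gamma=1/1.44$.

Under (\ref{nonres}), $E=M+N+1+\gamma/2$ is a simple eigenvalue of $H_S$ on functions even in $z$. The implicit function theorem in $D(H)\subset L^\infty$ then gives a unique branch of solutions of (\ref{stat}), analytic for small $g$, that starts from $\varphi_{M,N}\,\gamma^{1/4}h_0(\sqrt\gamma z)$. This is the soliton $(n,S)$.

\section{Stability analysis}

We add to $\phi$ the perturbation $ue^{il\theta-i\omega t}+w^*e^{-il\theta+i\omega^*t}$ with $l\in\mathbb Z$. Linearization gives
\begin{equation}
\begin{pmatrix}H_{S+l}-\mu+2g\phi^2&g\phi^2\\ g\phi^2&H_{S-l}-\mu+2g\phi^2\end{pmatrix}\binom uw=\omega\sigma_3\binom uw,\label{bdg}
\end{equation}
with $\sigma_3=\mathrm{diag}(1,-1)$. The growth rate $\Gamma$ is the supremum of $\mathrm{Im}\,\omega$ over all $l$. The soliton is spectrally stable if $\Gamma=0$.

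\begin{theorem}
Let the trap be nonresonant for $n$. If $(n,S)$ is not $(1,0)$, $(1,1)$ or $(2,2)$, there are $c,g_0>0$ such that $\Gamma\ge c|g|$ for $0<|g|<g_0$. A mode with $|l|=2$ or $3$ grows at least at this rate. For the three remaining states, $\Gamma=o(|g|)$.
\end{theorem}

\begin{theorem}
Let $k\ge1$ be an integer, and let $\gamma\ne1/k$ be sufficiently close to $1/k$. Then the soliton $(2,2)$ is spectrally stable for all sufficiently small $|g|$.
\end{theorem}

\subsection{Resonant pairs}

If $\omega$ is not real, then $\|u\|=\|w\|$, because the matrix in (\ref{bdg}) is self-adjoint. Hence $\omega$ lies within $O(g)$ of the spectrum of $H_{S+l}-E$, and $-\omega$ lies within $O(g)$ of that of $H_{S-l}-E$. For small $g$ this leaves finitely many possibilities. Each is a pair of linear states of equal $z$ parity, with total energy $2E$ and total angular momentum $2S$.

If such a pair carried $2k>0$ axial quanta, $k\gamma$ would be an integer between $1$ and $2N$, contrary to (\ref{nonres}). The pair is therefore
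\[
\varphi_\pm=\varphi_{M\pm j_1,N\pm j_2},\qquad|j_1|\le M,\quad|j_2|\le N,\quad l=j_1-j_2 .
\]
We call it the mode $[j_1,j_2]$. With $\varphi=\varphi_{M,N}$, define the planar integrals
\[
W=2\pi\!\int|\varphi|^4,\quad I_\pm=2\pi\!\int|\varphi|^2|\varphi_\pm|^2,\quad J=2\pi\!\int\varphi^{*2}\varphi_+\varphi_-,\quad A=I_++I_--W .
\]
Degenerate perturbation theory \cite{Kato} gives the two eigenvalues
\begin{equation}
\omega=j_1+j_2+\frac{g\sqrt\gamma}{(2\pi)^{3/2}}\Big[I_+-I_-\pm\sqrt{A^2-J^2}\Big]+o(g).\label{first}
\end{equation}
So \emph{the mode is unstable if $|A|<|J|$}. If $|A|>|J|$, both eigenvalues are exactly real for small $g$, since nonreal eigenvalues come in conjugate pairs. The mode $[0,0]$ contains the exact eigenvalue $0$ of the phase symmetry, so it is never unstable.

We evaluate the integrals in center-of-mass and relative coordinates \cite{Talmi}. Two oscillators with $a$ and $b$ quanta have amplitude
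\[
U_j^{a,b}=\sqrt{\frac{j!\,(a+b-j)!}{a!\,b!\,2^{a+b}}}\;[x^j]\,(1+x)^a(1-x)^b
\]
for $j$ relative quanta, where $[x^j]$ extracts a coefficient. Also $|\varphi_{j,j'}(0)|^2=\delta_{jj'}/\pi$. For double indices with $a+b=c+d$ it follows that
\begin{equation}
2\pi\int\varphi_c^*\varphi_d^*\varphi_a\varphi_b=\sum_jU_j^{a_1,b_1}U_j^{a_2,b_2}U_j^{c_1,d_1}U_j^{c_2,d_2}.\label{overlap}
\end{equation}

Let $c_k=4^{-k}\binom{2k}k$. Then $(U_{2k}^{a,a})^2=c_kc_{a-k}$ and $U^{a,a}_{2k+1}=0$. The other amplitudes needed come from $(1+x)^j(1-x^2)^b$ with $j\le6$. Write
\[
q=M-k,\quad p=N-k,\quad v=M-2k,\quad T_M=M(M+1),\quad w_k=c_k^2c_qc_p,\quad\langle f\rangle=\sum_{k=0}^Nw_kf .
\]
Then $W=\langle1\rangle$. For the three modes below, (\ref{overlap}) gives $I_\pm=\langle i_\pm\rangle/d_\pm$ and $J=R/\sqrt{d_+d_-}$.

\emph{Mode $[2,0]$.} Here $d_+=(M+1)(M+2)$, $d_-=M(M-1)$, and
\begin{equation}
i_+=\frac{2q+1}{2q+2}(v+1)^2,\quad i_-=\frac{2q}{2q-1}(v-1)^2,\quad R=\langle2v^2-T_M\rangle.\label{m20}
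\end{equation}

\emph{Mode $[3,0]$.} Here $d_+=(M+1)(M+2)(M+3)$, $d_-=M(M-1)(M-2)$, and
\begin{equation}
\begin{gathered}
i_+=\frac{(2q+1)(2q+3)}{4(q+1)}(M+1-4k)^2,\quad i_-=\frac{2q(q-1)}{2q-1}(M-2-4k)^2,\\
R=\langle v(4v^2-3T_M+2)\rangle .
\end{gathered}\label{m30}
\end{equation}

\emph{Mode $[2,-1]$.} Here $d_+=(M+1)(M+2)N$, $d_-=M(M-1)(N+1)$, and
\begin{equation}
\begin{gathered}
i_+=\frac{2q+1}{2q+2}\big[(v+1)^2p+2k^2(2q+3)\big],\\
i_-=\frac{2q}{2q-1}\big[(v-1)^2(p+\tfrac12)+(2k+1)^2(q-1)\big],\quad R=\langle(2v^2-T_M)(N-2k)\rangle .
\end{gathered}\label{m21}
\end{equation}

The mode $[0,3]$ follows from (\ref{m30}) by exchanging $M$ and $N$. Its $I_+$ has one extra term, $k=N+1$, which is read off by writing $c_p(2p+1)/(2p+2)=c_{p+1}$.

We use the following elementary facts. The sequence $c_k$ is decreasing and log-convex. Both $kc_k^2$ and $(k+\frac14)c_k^2$ increase to $1/\pi$, while $(k+\frac12)c_k^2$ decreases. Finally,
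\[
\sum_{p=0}^Nc_p=(2N+1)c_N,\qquad\sum_{p=0}^Npc_p=\tfrac N3(2N+1)c_N .
\]

Subsections B, C and D exhibit an unstable mode for every state outside the three exceptions.

\subsection{Zero winding, large winding, and at most four rings}

\emph{$S=0$ and $N\ge1$.} For the mode $[1,-1]$, Eq.~(\ref{overlap}) gives $I_\pm=J=\langle(N-2k)^2\rangle/[N(N+1)]$. Instability therefore means $W/3<J<W$. The upper bound is clear. The weights $w_k=(c_kc_p)^2$ increase with $|N-2k|$. So the weighted mean of $(N-2k)^2$ is at least its uniform mean $N(N+2)/3$, which gives the lower bound.

\emph{$S\ge3N+2$.} We show that $0<A<J$ for the mode $[2,0]$. Write $A=\langle a\rangle$. Partial fractions give
\[
a+1=\frac{v^2+v+M+1}{(M+1)(M+2)}+\frac{v^2-v-M}{M(M-1)}+\frac M{(M-1)(M+v-1)}-\frac{M+1}{(M+2)(M+v+2)} .
\]
The function $D(v)=a-(2v^2-T_M)/(T_M-1)$ is convex for $v>0$, since both its quadratic part and its last two terms together are convex. In the sum, $M/2+1\le v\le M$. At the two ends,
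\begin{align*}
D(M)&=-\frac{M^2+7M-5}{2(M+2)(2M-1)(T_M-1)},\\
12D(\tfrac M2+1)&=\frac9{M+1}+\frac4{M+2}+\frac8{(M+2)^2}+\frac5{M-1}-\frac{18(M+1)}{T_M-1}.
\end{align*}
The first is negative. The second is needed only for $N\geq1$, where $M\ge6$. It is negative because its positive terms add up to less than $18/M$. Hence $A<R/(T_M-1)$.

The arithmetic-geometric mean inequality in (\ref{m20}) gives $(T_M-1)a>M^2-M-1-8kq$. For $N\ge1$ we have $W\ge\frac43c_Mc_N$. The bounds $kc_k^2<1/\pi$ and $qc_q\le Mc_M$ give $\langle kq\rangle\le2MNc_Mc_N/\pi$. Thus $8\langle kq\rangle\le4MNW\le M(M-2)W$, which also holds for $N=0$. It follows that $A>0$, and so $R>0$. Since $\sqrt{d_+d_-}<T_M-1$, we obtain $A<J$.

\emph{$1\le N\le3$ and $1\le S\le3N+1$.} The sums (\ref{m20}) and (\ref{m30}) now have at most four terms. Table \ref{tab} shows that $|A|<|J|$ in all cases except $(n,S)=(2,2)$.

\begin{table}[h]
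\caption{The values $10^4(A/W,\,J/W)$, rounded to integers. Starred entries use the mode $[3,0]$, and the others use $[2,0]$.}\label{tab}
\begin{tabular}{c|ccc}
$S$&$n=2$&$n=3$&$n=4$\\\hline
1&$(2000,-2449)$&$(-625,2236)^*$&$(-58,2738)^*$\\
2&$(0,0)$&$(-415,-795)$&$(-379,-878)$\\
3&$(1545,1725)$&$(0,-1441)^*$&$(28,-87)$\\
4&$(2806,2957)$&$(1411,1464)$&$(-190,-848)^*$\\
5&&$(2273,2335)$&$(1452,1473)$\\
6&&$(3001,3057)$&$(2101,2131)$\\
7&&$(3613,3661)$&$(2676,2707)$\\
8&&&$(3182,3211)$\\
9&&&$(3628,3655)$\\
10&&&$(4023,4046)$
\end{tabular}
\end{table}

\subsection{Many rings and high winding: $N\ge4$, $5S\ge2N+5$}

We show that $|A|<J$ for the mode $[0,3]$. Both $A$ and $J$ are linear in $f_k=c_kc_{M-k}$. The idea is to sum by parts twice, and then to pair each negative term with a larger positive one.

The second difference of $f$ is
\[
F_i=f_{i-1}-2f_i+f_{i+1}=Q(i)Q(M-i)P_i,
\]
where
\[
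Q(i)=\frac{c_i}{(i+1)(2i-1)},\qquad P_i=M^2+M-2+2(M-2i)^2 .
\]
The ratio $Q(i+1)/Q(i)=(i-\frac12)/(i+2)$ is increasing. Hence $F_i$ is positive and increases with $|M-2i|$.

In this subsection let
\begin{gather*}
T=N(N+1),\quad\Delta=T(T-2)(T-6),\quad p=N-i,\quad y=p-i,\\
\rho_i=c_ic_p\,i(2i+1)F_i,\qquad L(p)=(9T+6)p+\tfrac34(3N+1)(N-2).
\end{gather*}
Summation by parts gives
\begin{equation}
\begin{gathered}
\Delta A=\sum_{i=1}^N\rho_iC_i,\qquad C_i=y\Big[\tfrac13\bN(T+6)p(2p+1)-L(p)\Big]-\tfrac34(T-6),\\
\Delta J=\tfrac13\sqrt\Delta\sum_{i=1}^N\rho_i\,y\,p(2p+1).
\end{gathered}\label{parts}
\end{equation}
To verify the first formula, compare the coefficients of $f_k$. This reduces it to the rational identity
\[
\frac{(2k+1)(2k+3)p}{2p-1}C_{k+1}-2k(2k+1)C_k+\frac{k(k-1)(2p+1)}{p+1}C_{k-1}=\Delta\Big(\frac{i_+}{d_+}+\frac{i_-}{d_-}-1\Big),
\]
where $p=N-k$ and the right side is taken from (\ref{m30}) with $M\to N$. The formula for $J$ is checked in the same way.

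We pair each index $1\le i<N/2$ with $p=N-i$. Then $F_i>F_p$, and (\ref{parts}) gives $J>0$ at once.

\emph{Proof that $A+J>0$.} Write $\Delta(A+J)=\sum\Phi_iF_i$, and note that $\sqrt\Delta\ge\bN(T-\frac92)$. For a pair we have $p\ge3$, and (\ref{parts}) gives
\begin{align*}
\Phi_i&\ge30\,ipyT\,c_ic_p,\\
\Phi_i+\Phi_p&=c_ic_p\big\{y^2[2(9T+6)ip+(2N+1)L(0)]-\tfrac34(T-6)(T+y^2)\big\}.
\end{align*}
Since $ipy\ge(N^2-1)/4\geq3T/16$, both quantities exceed $T^2c_ic_p$. Therefore
\[
\Phi_iF_i+\Phi_pF_p=\Phi_i(F_i-F_p)+(\Phi_i+\Phi_p)F_p>T^2c_ic_pF_i .
\]
For even $N$ the middle term is at least $-\frac38T^2c_{N/2}^2F_{N/2}$. Any one pair absorbs it, because $c_{N/2}^2\le c_ic_p$ and $F_{N/2}\le F_i$. The last coefficient $\Phi_N$ is positive. Thus $A+J>0$.

\emph{Proof that $A<J$.} The same bound on $\sqrt\Delta$ gives
\begin{equation}
\Delta(J-A)>\sum_{i=1}^N\rho_i\,y\,G(p),\qquad G(p)=L(p)-\tfrac72\bN p(2p+1).\label{G}
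\end{equation}
We have
\[
G(p)-G(i)=y(2T+\tfrac{17}4),\qquad G(p)+G(i)=\tfrac12\bN(11T-12-7y^2).
\]
The function $G$ is concave, so it is positive on $[0,N]$. With $\zeta=y/(N+1)$, the inequality $\ath x\ge x$ gives
\begin{equation}
\ln\frac{G(p)}{G(i)}\ge\frac{8\zeta}{11-7\zeta^2}.\label{Gr}
\end{equation}

The sequence $V(i)=i(2i+1)^{3/2}Q(i)$ is decreasing. We claim that
\begin{equation}
\frac{\rho_p}{\rho_i}\le\frac{V(p)}{V(i)}\,e^{\Lambda(\zeta)},\qquad\Lambda(\zeta)=\frac{16}9\zeta-\frac{8\zeta}{6+5\zeta^2}.\label{rr}
\end{equation}
Put $\sigma=(S-\frac12)/(N+1)\ge\frac25$ and $\sigma'=S/(N+1)$. The sequence $j^{5/2}Q(j)$ increases for $j\ge2$. Using the power series of $\ath$ and $5<1.8^3$, we get
\[
\ln\frac{Q(M-p)}{Q(M-i)}\le5\ath\frac\zeta{1+2\sigma}\le\ath\zeta-\zeta+\frac{5\zeta}{1+2\sigma}.
\]
Also
\[
\ln\frac{P_i}{P_p}\ge\frac{8\zeta}{K},\qquad K=2+3\sigma'+\frac{1+2\zeta^2}{\sigma'},
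\]
and $e^{\ath\zeta}=\sqrt{(2p+1)/(2i+1)}$. It remains to check that $5/(1+2\sigma)-8/K\le25/9-8/(6+5\zeta^2)$. For $\sigma'\le1$ this holds because $K\le6+5\zeta^2$. For $1\le\sigma'\le2$ we have $\sigma\ge0.9$ and $K\le9.5$, and for $\sigma'\ge2$ we have $\sigma\ge1.9$. In both cases the left side is below $13/9$, which suffices. This proves (\ref{rr}).

Now
\[
\frac8{11-7\zeta^2}+\frac8{6+5\zeta^2}\ge\frac{32}{17}>\frac{16}9 .
\]
By (\ref{Gr}) and (\ref{rr}), every pair contributes positively to (\ref{G}).

The unpaired term $i=N$ remains, and we absorb it into the pair $(1,N-1)$. This requires $\Theta(1+\Theta')\le1$, where
\[
\Theta=\frac{\rho_{N-1}G(1)}{\rho_1G(N-1)},\qquad
\Theta'=\frac{N\rho_NG(0)}{(N-2)\rho_{N-1}G(1)}=\frac{N(2N+1)(3N+1)}{(N-1)(15N^2-7N-1)}\,\frac{F_N}{F_{N-1}} .
\]
For $N\ge4$ and $\zeta=(N-2)/(N+1)$ we have
\[
\frac{G(1)}{G(N-1)}\le\frac{45}{8N+38},\qquad e^{\Lambda(\zeta)}\le\frac{8N+38}{55}.
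\]
The first is equivalent to $41N^2-26N\ge517$. The second is checked directly for $4\le N\le7$. For $N\ge7$ it persists because $d\Lambda/dN\le16/[3(N+1)^2]\le8/(8N+38)$. Thus $\Theta\le\frac9{11}V(N-1)/V(1)$.

Next,
\[
\frac{F_N}{F_{N-1}}=\frac{N-\frac32}{N+1}\,\frac{S+2}{S-\frac12}\Big(1+\frac{8(N-S-1)}{P_{N-1}}\Big).
\]
This ratio is at most $1$ if $S\ge N-1$, and it equals $1.3$ for $(N,S)=(5,3)$. For $N\ge6$, the bounds $S\ge\frac25N+1$ and $P_{N-1}\ge M^2$ make it at most $1.22\times1.16$. The rational prefactor in $\Theta'$ decreases with $N$. So $(\Theta,\Theta')$ is bounded by $(0.547,0.74)$ for $N=4$, by $(0.532,0.85)$ for $N=5$, and by $(0.524,0.85)$ for $N\ge6$. In each case $\Theta(1+\Theta')<1$, and therefore $A<J$.

\subsection{Many rings and low winding: $N\ge4$, $5\le5S\le2N+4$}

Here one of the modes $[2,-1]$ and $[3,0]$ is unstable. We first reduce both to three moments. Let
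\[
\kappa=k+\tfrac14,\quad X=\langle\kappa\rangle,\quad Y=\langle\kappa(\bN-\kappa)\rangle,\quad Z_\pm=\frac{Y\mp X/4}{S\pm1/2}.
\]
The sequence $t_k=k^2(q+\frac12)(p+\frac12)w_k$ satisfies $t_{k+1}=(k+\frac12)^2qp\,w_k$. Summing the differences of $t_k$, $t_k/(q+1)$ and $t_k/(q+\frac12)$ gives
\begin{gather*}
\big\langle4\kappa^3-3(\bM+\bN)\kappa^2+(2\bM\bN+\tfrac14)\kappa\big\rangle=\tfrac1{16}(\bM+\bN)W,\\
\Big\langle\frac{k^2}{q+1}\Big\rangle=2Z_+,\qquad\Big\langle\frac{(k+1/2)^2}{q-1/2}\Big\rangle=2Z_- .
\end{gather*}
These relations remove the poles and the cubic terms from (\ref{m30}) and (\ref{m21}). The result is
\begin{equation}
2I_\pm-W=(R+b\pm B-\lambda Z_\pm)/d_\pm.\label{red}
\end{equation}
For the mode $[2,-1]$, $\lambda=3$ and
\begin{align*}
R&=\bM(\bM\bN-\tfrac14)W-(2\bM^2-\tfrac12-4S\bN)X-4SY,\\
B&=(\bM\bN+\tfrac12)W-(5\bM-7\bN)X-10Y,\qquad b=\tfrac14(3\bM-\bN)W-\tfrac52X .
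\end{align*}
For the mode $[3,0]$, $\lambda=9$ and
\begin{align*}
R&=(\bM^3+\tfrac94\bM-\tfrac12\bN)W-(18\bM^2-16\bM\bN+\tfrac72-24S\bN)X-24SY,\\
B&=(3\bM^2+\tfrac38)W-(42\bM-48\bN)X-48Y,\qquad b=-\tfrac{27}2X .
\end{align*}

Put $d_{e,o}=(d_+\pm d_-)/2$ and $\eta=d_e-\sqrt{d_+d_-}=d_o^2/(d_e+\sqrt{d_+d_-})$. We have $d_o>0$, $Z_->Z_+$ and $Z_++Z_-\ge2Y/S$. Hence (\ref{red}) implies
\begin{equation}
d_+d_-(A-J)\le\eta R+d_e(b-\lambda Y/S)-d_oB.\label{key}
\end{equation}

We need two bounds on the moments. Since $\kappa c_k^2c_q$ increases with $k$, Chebyshev's sum inequality with weights $c_p$ gives $\langle\kappa p\rangle\le NX/3$. That is,
\begin{equation}
0<Y\le(\tfrac N3+\tfrac14)X.\label{Y}
\end{equation}
Next let $\vartheta=X/[(N+\frac14)W]$, so that $1/\vartheta=1+\langle p\rangle/X$. From $pc_pc_q\le Nc_Nc_M$ and $X\ge\frac N2c_Nc_M$ we get
\[
\frac1\vartheta\le1+2\sum_{k<N}c_k^2\le3+\frac2\pi\ln\frac{4N-1}3 .
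\]
Thus $\vartheta\ge1/5$ for $N\le17$, and $\vartheta<1/7$ forces $N>400$.

Write $\alpha=\bN/\bM$, $\beta=1-\alpha$ and $\delta=\bM^{-2}$. In the present range $\alpha\ge0.68$ and $\delta\le1/30$. If $N\ge18$, then $\alpha\ge0.698$ and $\delta\le1/380$. If $N>400$, then $\beta\le0.287$.

\emph{Case $\vartheta\ge1/7$: the mode $[2,-1]$.} Here $d_e=\bM^2\bN+\frac34\bN-\bM$ and $d_o=2\bM\bN-\frac12\bM^2-\frac38$.

Let $L_0=\langle N-2k\rangle=\bN W-2X$. Pairing $k$ with $N-k$ shows that $L_0\ge0$. By (\ref{Y}) and $W\le4X$,
\[
R=T_ML_0+S\langle4\kappa^2-\tfrac14\rangle\ge T_ML_0+\tfrac83NX .
\]
We also have $b\ge\frac34W-\frac32X$, $B\le\bM L_0+\frac12W+4\bM X$ and $d_o/d_e\le2/\bM\le4/11$. By (\ref{Y}), $Z_+\le\frac29NX$ and $Z_-\le(\frac23N+1)X$. Inserting these bounds in (\ref{red}) gives
\[
\frac{d_+d_-}{d_e}(A+J)\ge1.9R+b-\Big(2L_0+\frac W\bM+8X\Big)-(1.7N+2.1)X\ge(3.36N-11.6)X>0 .
\]

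To prove $A<J$, note that
\[
d_o\le\bM^2(2\alpha-\tfrac12)(1-\tfrac\delta4),\quad d_e\ge\alpha\bM^3(1-\tfrac34\delta),\quad\sqrt{d_+d_-}\ge\alpha\bM^3(1-1.6\delta).
\]
Hence $\eta\le\bM\eta_0(1+\delta)$, where $\eta_0=(4\alpha-1)^2/(8\alpha)$. We insert this in (\ref{key}), collect the coefficients of $W$, $X$ and $Y$, and use $Y\le0.352\bN X$. This gives
\begin{equation}
\frac{d_+d_-}{\bM^4}(A-J)\le(C_W+\tfrac25\delta)W+\Big[C_X+\tfrac75\delta+0.352\,\alpha\max(C_Y+0.14,0)\Big]\frac X\bM,\label{fin}
\end{equation}
where
\begin{gather*}
C_W=\tfrac18(1+2\alpha\beta),\qquad C_X=-\eta_0(2-4\alpha\beta)-\tfrac52\alpha+(2\alpha-\tfrac12)(5-7\alpha),\\
C_Y=20\alpha-5-4\beta\eta_0-3\alpha/\beta .
\end{gather*}
On $0.68\le\alpha<1$, both $C_W$ and $C_X$ decrease, and $dC_Y/d\alpha<-4.8$. So both coefficients in (\ref{fin}) decrease with $\alpha$, and it is enough to evaluate them at the smallest $\alpha$.

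For $N\le17$ we have $X/\bM\ge0.128W$, and the right side of (\ref{fin}) is at most $(0.193-1.66\times0.128)W<0$. For $N\ge18$ we have $X/\bM\ge0.098W$, and it is at most $(0.179-1.94\times0.098)W<0$. Thus $|A|<J$.

\emph{Case $\vartheta<1/7$: the mode $[3,0]$.} Now $\bM>400$ and $X\le\alpha\bM W/7$. Since $\alpha(18-16\alpha)<5.07$, we have $R\ge\bM^3W/4$. On the other hand, $|b\pm B-9Z_\pm|\le12\bM^2W$. So $A>0$ by (\ref{red}).

Here $d_e=\bM^3+\frac{23}4\bM$, $d_o=\frac92\bM^2+\frac{15}8$ and $\sqrt{d_+d_-}\ge\bM^3-\frac{19}4\bM$. These give $\eta/d_o\le9/(4\bM)$ and $d_e/d_o\ge2\bM/9$. Then (\ref{key}) becomes
\[
\frac{d_+d_-}{d_o}(A-J)\le-(\tfrac34\bM^2-6)W+(54\alpha\beta-12\alpha-\tfrac32)\bM X+\Big(48-54\beta-\frac2\beta\Big)Y .
\]
If the coefficient of $Y$ is negative, the last two terms are at most $3.5\bM X\le\bM^2W/2$. Otherwise that coefficient is below $27.3$, and (\ref{Y}) bounds the two terms by
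\[
\frac{\bM X}{\alpha}\Big[\alpha^2(4+36\beta)-\frac32\alpha-\frac{2\alpha^2}{3\beta}+0.01\Big]\le\frac{\bM^2W}7(7.32-2.25+0.01)<0.73\,\bM^2W .
\]
In both cases $A<J$. This completes the instability part of Theorem 1.

\subsection{The exceptional states}

The state $(1,0)$ has only the mode $[0,0]$. The state $(1,1)$ has in addition the mode $[1,0]$, for which $A=3/8$ and $J^2=1/8<A^2$.

For $(2,2)$ we have $M=3$, $N=1$ and $W=1/4$. Up to overall sign there are ten modes besides $[0,0]$. Equation (\ref{overlap}) gives
\[
\begin{array}{c|cccccccccc}
\text{mode}&[1,0]&[2,0]&[3,0]&[0,1]&[1,1]&[1,-1]&[2,1]&[2,-1]&[3,1]&[3,-1]\\\hline
128A&21&0&21/2&6&11&12&39/2&17&33/2&13\\
(128J)^2&432&0&80&32&96&96&240&240&160&160
\end{array}
\]
Thus $|A|>|J|$ for every mode except $[2,0]$, where $I_\pm=W/2$ and $J=0$. By (\ref{first}), $\Gamma=o(|g|)$ for all three states. Theorem 1 is proved.

To prove Theorem 2 we need the mode $[2,0]$ at second order, since its first-order matrix vanishes. Let $f$, $a$, $b$ be the normalized linear states with radial parts $\ell_1^2$, $\ell_1^4$, $\ell_1^0$ and no axial quanta. Let $\mathcal R_m$ be the inverse of $H_m-E-m+2$ on the even functions orthogonal to its kernel. Equation (\ref{stat}) gives $\phi=f-g\mathcal R_2f^3+O(g^2)$, and the $g^2$ coefficient of $\mu$ is $-3(f^3,\mathcal R_2f^3)$.

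Eliminating the nonresonant components from (\ref{bdg}) shows that the two values of $(\omega-2)/g^2$ tend to the eigenvalues of $\sigma_3\mathcal K$. The symmetric matrix $\mathcal K$ has entries
\begin{align*}
\mathcal K_{11}&=3(f^3,\mathcal R_2f^3)-4(f^3,\mathcal R_2fa^2)-\big(f^2a,(4\mathcal R_4+\mathcal R_0)f^2a\big),\\
\mathcal K_{22}&=3(f^3,\mathcal R_2f^3)-4(f^3,\mathcal R_2fb^2)-\big(f^2b,(\mathcal R_4+4\mathcal R_0)f^2b\big),\\
\mathcal K_{12}&=-2(f^3,\mathcal R_2fab)-2\big(f^2a,(\mathcal R_4+\mathcal R_0)f^2b\big).
\end{align*}
The mode is stable for small $g$ if $|\mathcal K_{11}+\mathcal K_{22}|>2|\mathcal K_{12}|$.

The operator inverted in $\mathcal R_m$ has eigenvalues $2(\nu-1+k'\gamma)$, where $\nu,k'\ge0$ are integers. As $\gamma\to1/k$, each $\mathcal R_m$ therefore has a single pole. It comes from the state with radial part $\ell_0^m$ and $2k$ axial quanta. All overlaps with these states share the axial factor $\int h_0^3h_{2k}\ne0$. Their radial factors, multiplied by $256$ and integrated over $\rho$, are
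\[
\begin{array}{cccc|cc|cc}
f^3\ell_0^2&fa^2\ell_0^2&fb^2\ell_0^2&fab\,\ell_0^2&f^2a\,\ell_0^4&f^2b\,\ell_0^4&f^2a\,\ell_0^0&f^2b\,\ell_0^0\\\hline
4\sqrt3&3\sqrt3&0&-2\sqrt{10}&-\sqrt5&-6\sqrt6&2\sqrt{30}&0
\end{array}
\]
Consequently, with a constant $C>0$,
\[
\mathcal K=\frac C{k\gamma-1}\begin{pmatrix}-140&4\sqrt{30}\\4\sqrt{30}&-72\end{pmatrix}+O(1).
\]
Since $212>8\sqrt{30}$, the mode is stable for $\gamma\ne1/k$ close to $1/k$. Such traps are nonresonant for $n=2$, and all the other modes are stable by the first-order table. Theorem 2 is proved.

\section{Dynamical instability of giant rings}

We now drop condition (\ref{nonres}) and let $S$ be large. In the variable $x=(r^2-S)/\sqrt{2S}$, the even linear states of energy $E$ tend to the space
\[
\mathcal W=\mathrm{span}\{h_\nu(x)h_{2k}(\sqrt\gamma z):\ \nu+k\gamma=N\}.
\]
Let $\Pi$ be the orthogonal projection onto $\mathcal W$. A \emph{profile} is a real unit vector $\chi\in\mathcal W$ with $\Pi\chi^3=I\chi$, where $I=\int\chi^4$. It is \emph{nondegenerate} if $\Pi\chi^2-I$ and $3\Pi\chi^2-I$ are invertible on the orthogonal complement of $\chi$ in $\mathcal W$. In a nonresonant trap $\dim\mathcal W=1$, and this condition is empty.

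\begin{theorem}
Fix any $\gamma>0$, any $n$, and a nondegenerate profile $\chi$. There are $S_0,c>0$ with the following property. For $S\ge S_0$ and $0<|g|\le c\sqrt S$, Eq.~(\ref{stat}) has a locally unique solution with cross section close to $\chi$, and this solution has $\Gamma\ge c|g|/\sqrt S$.

For $\gamma=1$ and $n\le4$, a nondegenerate profile exists within distance $0.04$ of the $n$-ring state $h_{n-1}(x)h_0(z)$.
\end{theorem}

\subsection{Reduction uniform in $S$}

On even functions, $K_m=H_m-m-\gamma/2$ has the spectrum $\{2\nu+2k\gamma+1\}$, independently of $m\geq0$. The Hille-Hardy formula \cite{DLMF} gives
\[
\sum_\nu\ell_\nu^m(\rho)^2e^{-2\nu t}=\frac{e^{mt-\xi\cosh t}I_m(\xi)}{1-e^{-2t}},\qquad\xi=\frac\rho{\sinh t},
\]
where $I_m$ is the modified Bessel function. The numerator is the probability that two independent Poisson variables, with means $\xi e^{\pm t}/2$, differ by $m$. It is therefore at most $(2\pi m)^{-1/2}$. The axial heat kernel is $O(1+t^{-1/2})$. Since $K_m^{-2}=\int_0^\infty te^{-tK_m}dt$, the Cauchy-Schwarz inequality yields
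\begin{equation}
\|f\|_\infty\le Cm^{-1/4}\|K_mf\|_2.\label{sup}
\end{equation}

Put $\epsilon=g/(\pi\sqrt{2S})$. By (\ref{sup}), the nonlinear term in (\ref{stat}) is $\epsilon$ times a cubic map $D(K_S)\to L^2$ that is bounded uniformly in $S$.

If $(m-S)/\sqrt{2S}\to s$, the classical limit from Laguerre to Hermite polynomials \cite{DLMF} gives
\[
(-1)^\nu(2S)^{1/4}\ell_\nu^m\to h_\nu(x-s)
\]
pointwise. The convergence holds in $L^2$ because the norms are equal, and in $L^4$ by (\ref{sup}).

We solve (\ref{stat}) for the component orthogonal to the linear eigenspace, which is $O(\epsilon)$ uniformly in $S$. As $\epsilon\to0$ and $S\to\infty$, the remaining finite dimensional equation converges in $C^1$ to the profile equation. Nondegeneracy then gives the locally unique solution.

Fix $s>0$ and take $l=\lfloor s\sqrt{2S}\rfloor$ in (\ref{bdg}). The unperturbed eigenvalue $\omega=l$ is isolated by a gap independent of $S$, and the perturbation has norm $O(\epsilon)$. The nearby values of $(\omega-l)/\epsilon$ therefore converge to the eigenvalues of $\sigma_3\mathcal Q_s$. Here $\mathcal Q_s$ is the symmetric matrix on $\mathcal W\oplus\mathcal W$ with quadratic form
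\[
\mathcal Q_s[a,b]=\int(2\chi^2-I)\big[a(x-s)^2+b(x+s)^2\big]+2\chi^2a(x-s)b(x+s).
\]
It suffices to find one $s$ for which $\sigma_3\mathcal Q_s$ has a nonreal eigenvalue.

\subsection{Long-wave buckling}

By nondegeneracy, $0$ is an eigenvalue of $\sigma_3\mathcal Q_0$ of algebraic multiplicity two. Its generalized eigenspace is spanned by $(\chi,-\chi)$ and $\mathbf d=(\chi,\chi)$, and $\mathcal Q_0\mathbf d=2I\mathbf d$.

The operator $\mathcal D=-\partial_x^2+x^2$ commutes with $\Pi$. Set $a=\chi+\frac12s^2\mathcal D\chi$ and $\mathbf e=(a,-a)$. Taylor expansion gives
\[
\chi(x+s)^2\big[2a(x)-a(x+2s)\big]=\chi^3+\tfrac12s^2\mathcal D(\chi^3)+O(s^3).
\]
Applying $\Pi$, and doing the same with $s\to-s$, we find $\mathcal Q_s\mathbf e=O(s^3)$.

Let $a_{e,o}=\frac12[a(x+s)\pm a(x-s)]$. Then
\[
\tfrac12\mathcal Q_s[\mathbf e]=\int\chi^2(a_e^2+3a_o^2)-I\|a\|^2 .
\]
This expression is even in $s$ and is $O(s^3)$, so it starts at order $s^4$. Using $I\|\mathcal D\chi\|^2=\int\mathcal D(\chi^3)\mathcal D\chi$ and integrating by parts, its $s^4$ coefficient is
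\[
\int\Big[\tfrac14x^4\chi^4+\tfrac1{12}\chi^3\chi''''+\chi^2\chi'\chi'''-\tfrac12(\chi^3)''\mathcal D\chi-\tfrac14\mathcal D(\chi^3)\mathcal D\chi\Big]=-\frac18\int x^2(\chi^4)''=-\frac I4 .
\]

Now apply to $\mathbf e$ and $\mathbf d$ the spectral projection of $\sigma_3\mathcal Q_s$ onto its two small eigenvalues. This changes $\mathbf e$ by $O(s^3)$ and $\mathbf d$ by $O(s)$. In the resulting basis, the forms $\mathcal Q_s$ and $\sigma_3$ are
\[
\begin{pmatrix}-\frac12Is^4+O(s^5)&O(s^3)\\O(s^3)&4I+O(s)\end{pmatrix},\qquad
\begin{pmatrix}O(s^3)&2+O(s)\\2+O(s)&O(s)\end{pmatrix}.
\]
The two eigenvalues are thus $\pm iIs^2/\sqrt2+O(s^3)$. They are nonreal for small $s>0$, which proves the first part of Theorem 3.

\subsection{The isotropic trap}

For $\gamma=1$, a basis of $\mathcal W$ is $e_k=h_{N-k}(x)h_{2k}(z)$ with $0\le k\le N$. We normalize the integrals in each variable so that $\int h_0^4=1$. Every integral of four Hermite functions then has modulus at most $1$. It is enough to find a profile with $3\int\chi^2f^2<I$ for all unit $f\in\mathcal W$ orthogonal to $\chi$.

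For $n=1$ there is nothing to prove. For $n=2$, parity in $x$ shows that $\chi=e_0$ is a profile, and $3\int e_0^2e_1^2=9/16<3/4=I$.

For $n=3,4$ we take $\chi\propto e_0+\tau e_2$ and put $q_j=\int e_0^{4-j}e_2^j$. Then
\[
(q_0,q_1,q_2)=\Big(\frac{41}{64},\frac{\sqrt3}{256},\frac{105}{1024}\Big)\quad\text{and}\quad\Big(\frac{147}{256},\frac9{1024},\frac{385}{4096}\Big),
\]
respectively. Also $q_4\le1$ and $|q_3|\le\sqrt{q_2q_4}<1/3$. The derivative of $\int\chi^4$ with respect to $\tau$ has the sign of
\[
q_1+(3q_2-q_0)\tau+3(q_3-q_1)\tau^2+(q_4-3q_2)\tau^3-q_3\tau^4 .
\]
On $[0,0.04]$ this polynomial has a negative derivative and changes sign. Its root is a nondegenerate maximum, with $I\ge q_0$. By parity in $x$, it defines a profile. The required inequality holds for $f\in\mathrm{span}(e_0,e_2)$.

The other parity class decouples. It is spanned by $e_1$, together with $e_3$ when $n=4$. Let $f$ be a unit vector in it.

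For $n=3$, $\int e_0^2f^2=21/128$ and $\int e_2^2f^2\le1$. For $n=4$, the form $\int e_0^2f^2$ has diagonal entries $0.1494$ and $0.0705$ and off-diagonal entry $0.0038$, so it is below $0.154$. In that case $\int e_2^2f^2\le\int h_1^2h_2^2+\int h_1^2h_0^2=15/16$. By the triangle inequality,
\[
3\int\chi^2f^2\le3\big(\|e_0f\|+0.04\big)^2 .
\]
The right side is below $0.60$ for $n=3$ and below $0.57$ for $n=4$. In both cases it is less than $q_0$. Theorem 3 is proved.

\section{Discussion and conclusions}

At weak interaction in a nonresonant trap, the only ring vortex solitons that can be stable are the ground state, the singly quantized vortex, and the two-ring state with $S=2$. The first-order coefficients are planar integrals, so Theorem 1 also holds in 2D. It shows that the state $(2,1)$ is unstable near the linear limit, in agreement with Ref.~\cite{Herring} and in contrast to Ref.~\cite{Carr}.

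The state $(2,2)$ survives because its quadrupole resonance cancels exactly at first order. Coupling to axial excitations then stabilizes it, for instance in slightly oblate or slightly prolate traps. This mechanism is absent from a 2D model.

The stabilization of the MRVS at large $S$ proposed in Ref.~\cite{Li} does not survive azimuthal perturbations. For the families with $n\le4$ in the isotropic trap, all sufficiently large rings buckle throughout $0<|g|\le c\sqrt S$. In this range the growth rate is of order $|g|/\sqrt S$. Such rings can therefore be long lived, which may explain why they appear stable in simulations of finite length.

Some questions remain open. The constants $g_0$, $c$, $S_0$ and the widths of the intervals in Theorem 2 are not explicit. In resonant traps we have treated the MRVS only for large $S$, so the particular isotropic examples $S=5$ and $S=20$ of Ref.~\cite{Li} are not individually decided. All our results concern the linearized dynamics, and the nonlinear stability of the state $(2,2)$ is not addressed.

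\begin{thebibliography}{99}
\bibitem{Li} J. Li, D.-S. Wang, Z.-Y. Wu, Y.-M. Yu, and W.-M. Liu, arXiv:1208.0686.
\bibitem{Pu} H. Pu, C. K. Law, J. H. Eberly, and N. P. Bigelow, Phys. Rev. A \textbf{59}, 1533 (1999).
\bibitem{Kawaguchi} Y. Kawaguchi and T. Ohmi, Phys. Rev. A \textbf{70}, 043610 (2004).
\bibitem{Mihalache} D. Mihalache, D. Mazilu, B. A. Malomed, and F. Lederer, Phys. Rev. A \textbf{73}, 043615 (2006).
\bibitem{Kollar} R. Koll\'ar and R. L. Pego, arXiv:1103.0157.
\bibitem{GHT} P. Germain, Z. Hani, and L. Thomann, arXiv:1501.03760.
\bibitem{GGT} P. G\'erard, P. Germain, and L. Thomann, arXiv:1709.04276.
\bibitem{Carr} L. D. Carr and C. W. Clark, Phys. Rev. Lett. \textbf{97}, 010403 (2006).
\bibitem{Herring} G. Herring, L. D. Carr, R. Carretero-Gonz\'alez, P. G. Kevrekidis, and D. J. Frantzeskakis, arXiv:0709.2193.
\bibitem{Mizumachi} T. Mizumachi, arXiv:math/0605032.
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976).
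\bibitem{Talmi} I. Talmi, Helv. Phys. Acta \textbf{25}, 185 (1952); M. Moshinsky, Nucl. Phys. \textbf{13}, 104 (1959).
\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Secs. 18.7 and 18.18.
\end{thebibliography}

\end{document}
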